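\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Periodic points of compact group automorphisms]{The possible periodic point counts of ergodic automorphisms of compact groups}
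\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which sequences count the periodic points of an ergodic automorphism of a compact group, and hence the range of the dynamical zeta function on such automorphisms. The answer is an explicit numerical condition on the prime factorisations of the terms, and it is the same for arbitrary compact groups as for connected abelian ones. For abelian groups without the assumption of ergodicity, we give a necessary and sufficient condition of a less explicit kind, and show that the associated decision problem is NP-hard.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a compact metrisable group and $\theta$ a continuous automorphism of $X$. Suppose that each iterate $\theta^n$ has only finitely many fixed points, and write $a_n$ for their number. We then say that $\theta$ \emph{realises} the sequence $(a_n)_{n\geq1}$. This sequence, or equivalently the zeta function $\exp\sum a_nz^n/n$, is a basic invariant of topological conjugacy. For arbitrary self-maps of sets, the sequences which occur are those for which $\sum_{d\mid n}\mu(n/d)a_d$ is always a non-negative multiple of $n$ \cite{puri-ward}. For group automorphisms one also has $a_d\mid a_n$ whenever $d\mid n$, but these conditions together are not sufficient \cite{eppw,moss}.

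The question of which sequences come from group automorphisms was studied by Moss \cite{moss}. It is the \emph{range problem} for the zeta function in the survey of Miles, Staines and Ward \cite[\S1]{msw}, who single out ergodic automorphisms, and especially those of connected groups, as the natural setting. The recent paper \cite{jmw} notes that no combinatorial criterion is known. The existing descriptions concern restricted classes of groups: one-dimensional solenoids \cite{england-smith}, $S$-integer systems \cite{cew}, and finite-dimensional abelian groups with an ergodic automorphism of finite entropy \cite{miles}. It is also known that realisability on locally nilpotent groups can be tested one prime at a time \cite{moss,jmw}, and that every exponential growth rate occurs \cite{ward}.

In this paper we solve the range problem for ergodic automorphisms, with no restriction on dimension or entropy and without assuming that $X$ is abelian. The answer is expressed in the following coordinates. Given any sequence $(a_n)$ of positive integers, define positive rational numbers $b_n$ by
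\[
a_n=\prod_{d\mid n}b_d\,.
\]
By a \emph{pair} $(p,m)$ we mean a prime $p$ and a positive integer $m$ prime to $p$. We write $f$ for the multiplicative order of $p$ modulo $m$, and put $q_k:=\varphi(p^k)$ for $k\geq0$. The \emph{$(p,m)$-profile} of $(a_n)$ is the sequence
\[
c_k:=\frac1f\ord_p(b_{mp^k})\qquad(k\geq0)\,.
\]
The profiles together determine $(a_n)$.

\subsection{Ergodic automorphisms}

The profiles of ergodic automorphisms are built from the following sequences.

\begin{definition}\label{def:elementary}
Fix a pair $(p,m)$. A sequence of integers $(c_k)_{k\geq0}$ is \emph{elementary} if either $c_k=q_k$ for all $k$, or there are integers $u\geq r\geq1$ such that:
\begin{enumerate}
\item\label{it:shape} $c_k=\min(u,rq_k)$ whenever $rq_k\neq u$, and $c_k\geq u$ whenever $rq_k=u$; and
\item\label{it:two} if $p=2$, $r=1$ and $u\in\{1,2,4,8,\dots\}$, then the number of indices $k$ with $c_k>u$ is at most one, and is exactly one when $m=1$.
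\end{enumerate}
In the second case we say that the sequence has \emph{type} $(u,r)$.
\end{definition}

\begin{theorem}[see \S\ref{ss:main_proof}]\label{thm:ergodic}
For a sequence $(a_n)$ of positive integers, the following are equivalent.
\begin{enumerate}
\item It is realised by an ergodic automorphism of a compact metrisable group.
\item It is realised by an ergodic automorphism of a compact connected metrisable abelian group.
\item For every pair $(p,m)$, its $(p,m)$-profile is a finite, possibly empty, sum of elementary sequences.
\end{enumerate}
\end{theorem}

Thus there are no relations between different profiles. They can be prescribed independently, provided that for each $m$ only finitely many of them are non-zero. For totally disconnected groups only the elementary sequence $(q_k)$ survives, and the criterion becomes very short.

\begin{corollary}\label{cor:profinite}
A sequence $(a_n)$ of positive integers is realised by an ergodic automorphism of a metrisable profinite group if and only if
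\[
\ord_p(a_{pn})=p\cdot\ord_p(a_n)
\]
for all primes $p$ and all $n$, and $\ord_p(b_m)$ is a non-negative multiple of $f$ for every pair $(p,m)$.
\end{corollary}

\subsection{Abelian groups without ergodicity}\label{ss:intro_abelian}

For abelian groups the profiles remain independent when ergodicity is dropped, but many more of them occur. Given a pair $(p,m)$, let $\cO$ be the ring obtained from $\Z_p$ by adjoining the $m$th roots of unity, and let $\Lambda:=\cO[\![T]\!]$. Write $\psi_k:=\Phi_{p^k}(1+T)$, where $\Phi_n$ is the $n$th cyclotomic polynomial. The ring $\Lambda/(\psi_k)$ is a discrete valuation ring, and for $g\in\Lambda$ we let $v_k(g)$ be the normalised valuation of the image of $g$.

\begin{theorem}[see \S\ref{ss:cyclic}]\label{thm:abelian}
For a sequence $(a_n)$ of positive integers, the following are equivalent.
\begin{enumerate}
\item It is realised by an endomorphism of an abstract abelian group.
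\item It is realised by an automorphism of a compact connected metrisable abelian group.
\item For every pair $(p,m)$, with profile $(c_k)$, and every $K\geq0$, there are $g_0,\dots,g_K\in\Lambda$ such that, with $g_{K+1}:=1$, we have for $0\leq k\leq K$
\begin{equation}\label{eq:chain}
v_k(g_k)=c_k\quad\text{and}\quad g_k\in(g_{k+1},\ \psi_{k+1}g_{k+2},\ \dots,\ \psi_{k+1}\cdots\psi_Kg_{K+1})\,.
\end{equation}
\end{enumerate}
\end{theorem}

For given $p$, $m$ and $K$, condition~\eqref{eq:chain} can be decided by a finite search (remark~\ref{rmk:finite}), but it is not a numerical criterion like that of theorem~\ref{thm:ergodic}. Our last result limits how far it can be simplified.

\begin{theorem}[see \S\ref{ss:hardness}]\label{thm:hard}
Fix a prime $p$. The following problem is NP-hard: given non-negative integers $e_0,\dots,e_J$ in binary, decide whether there is an endomorphism $\theta$ of an abelian group such that $\theta^{p^k}$ has exactly $p^{e_k}$ fixed points for $0\leq k\leq J$.
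\end{theorem}

\begin{remark}
We do not treat automorphisms which are non-ergodic and act on a non-abelian group. These realise further sequences \cite{jmw}, so Moss's question for completely arbitrary groups remains open. Our constructions also give no bound on entropy or dimension.
\end{remark}

\subsection{Profiles and Iwasawa modules}

All three theorems rest on a translation into commutative algebra. For an abelian group, a lemma of Betts \cite[\S4.2]{betts} identifies $b_n$ with the order of a graded piece of the filtration by fixed subgroups. After localising, the graded pieces with indices $m,mp,mp^2,\dots$ become the successive layers of a single finitely generated $\Lambda$-module, and the profile records their lengths (\S\ref{s:modules}).

The \emph{eventual} behaviour of these lengths is classical: it is the algebra behind Iwasawa's class number formula \cite[Chapter~13]{washington}. Here we need their exact behaviour at every index. In the ergodic case the module has a square presentation, and the problem reduces to one about Newton polygons (\S\ref{s:ergodic}). In general we use Fitting ideals to replace the module by a cyclic one (\S\ref{s:abelian}). Non-abelian ergodic systems are reduced to abelian ones in appendix~\ref{app:series}.

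\section{Profiles and Iwasawa modules}\label{s:modules}

We begin by setting up the dictionary between automorphisms of abelian groups and families of $\Lambda$-modules.

\subsubsection{Conventions}

Compact groups are metrisable, their automorphisms are continuous, and ergodicity refers to Haar measure. We write $\Fix_n(X)$ for the subgroup of $X$ fixed by $\theta^n$. An abelian group with an automorphism is a module over $R:=\Z[t^{\pm1}]$.

We use the following standard facts about a compact abelian group $X$ with character group $N$; see \cite{schmidt}. The group $\Fix_n(X)$ is dual to $N/(t^n-1)N$. The group $X$ is connected if and only if $N$ is torsion-free, and profinite if and only if $N$ is torsion. The automorphism is ergodic if and only if every $t^n-1$ with $n\geq1$ is injective on $N$, or equivalently surjective on $X$.

\subsection{The local rings}

Fix a pair $(p,m)$ and keep the notation of \S\ref{ss:intro_abelian}. The ring $\Lambda$ is a two-dimensional complete regular local ring whose residue field has $p^f$ elements. This field is $\F_2$ exactly when $(p,m)=(2,1)$. We put $\omega_{-1}:=1$ and
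\[
\omega_k:=(1+T)^{p^k}-1=\psi_0\psi_1\cdots\psi_k\,.
\]
The $\psi_k$ are pairwise non-associate primes. We have $\psi_0=T$, while for $k\geq1$ the difference $\psi_k-T^{q_k}$ is $p$ times a unit. Writing $\len$ for length, we have $v_k(g)=\len\Lambda/(g,\psi_k)$. Since $\psi_l\equiv p$ modulo $\psi_k$ for $l>k$, it follows that
\begin{equation}\label{eq:valuations}
v_k(p)=q_k\,,\qquad v_k(T)=1\ \ (k\geq1)\,,\qquad v_k(\psi_l)=\min(q_k,q_l)\ \ (k\neq l)\,.
\end{equation}

\begin{definition}
A $\Lambda$-module $M$ is \emph{admissible} if it is finitely generated and $M/\omega_kM$ is finite for every $k$. Its \emph{profile} is the sequence
\[
c_k(M):=\len(\omega_{k-1}M/\omega_kM)\qquad(k\geq0)\,.
\]
A sequence is \emph{principal} if it equals $(v_k(g))_{k\geq0}$ for some $g\in\Lambda$ divisible by no $\psi_k$.
\end{definition}

Principal sequences are closed under finite sums. A non-zero principal sequence comes from a non-unit $g$, so all of its terms are positive.

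\begin{lemma}\label{lem:principal}
A sequence is principal if and only if it is the profile of an admissible module on which every $\omega_k$ is injective. For the sequence $(v_k(g))$ one may take the module $\Lambda/(g)$.
\begin{proof}
If $\omega_{k-1}$ is injective on $M$, then $c_k(M)=\len(M/\psi_kM)$. If $g$ is divisible by no $\psi_k$, then every $\omega_k$ is injective on $\Lambda/(g)$ by unique factorisation, so this module has profile $(v_k(g))$.

Conversely, let $M\neq0$ be admissible with every $\omega_k$ injective. Then $M$ has depth at least $1$, so has projective dimension at most $1$ by the Auslander--Buchsbaum formula. It is a torsion module because $M/TM$ is finite. Hence $M$ is the cokernel of a square matrix. If $g$ is its determinant, then $\len(M/\psi_kM)=v_k(g)$.
\end{proof}
\end{lemma}

\subsection{From automorphisms to modules}

Every maximal ideal $\m$ of $R$ has finite residue field. We say that $\m$ \emph{belongs to} $(p,m)$ if this field has characteristic $p$ and $t$ has order $m$ in it. Finitely many ideals belong to each pair, and each of them is the preimage of the maximal ideal of $\Lambda$ under a map
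\begin{equation}\label{eq:embedding}
R\to\Lambda\,,\qquad t\mapsto\xi(1+T)\,,
\end{equation}
where $\xi\in\cO$ is a primitive $m$th root of unity. This map induces an isomorphism of residue fields, and takes the regular system of parameters $p,\,t^m-1$ at $\m$ to a regular system of parameters of $\Lambda$. It therefore identifies $\Lambda$ with the completion of $R$ at $\m$. Moreover
\begin{equation}\label{eq:tn}
(t^n-1)\Lambda=\begin{cases}\omega_{\ord_p(n)}\Lambda&\text{if $m\mid n$,}\\ \Lambda&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{prop:to_modules}
Let $(a_n)$ be realised by an endomorphism $\theta$ of an abelian group $X$, and let $c$ be its $(p,m)$-profile.
\begin{enumerate}
\item $c$ is the profile of an admissible module.
\item If $X$ is compact and $\theta$ is an ergodic automorphism, then $c$ is principal.
\item If in addition $X$ is profinite, then $c$ is a non-negative integer multiple of $(q_k)$.
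\end{enumerate}
\begin{proof}
(1) The union $A$ of the groups $\Fix_n(X)$ is a union of finite $R$-modules. Hence $A=\bigoplus_\m A_\m$, where $A_\m$ consists of the elements killed by a power of $\m$. If $\m$ belongs to $(p,m)$, then $A_\m$ is a discrete $\Lambda$-module. By~\eqref{eq:tn}, the group $\Fix_n(A_\m)$ is $A_\m[\omega_{\ord_p(n)}]$ if $m\mid n$, and is zero otherwise.

Let $M_\m:=\Hom(A_\m,\Q/\Z)$. This is a compact $\Lambda$-module, and $M_\m/\omega_kM_\m$ is dual to the finite group $A_\m[\omega_k]$. By Nakayama's lemma for compact modules \cite[Lemma~13.16]{washington}, $M_\m$ is finitely generated, hence admissible.

By \cite[\S4.2 and Appendix~A]{betts}, we have $\#\Fix_n(A)=\prod_{d\mid n}\#\Gr_d(A)$, where
\[
\Gr_n(A):=\Fix_n(A)\Big/\sum_{d\mid n,\,d\neq n}\Fix_d(A)\,.
\]
Thus $b_n=\prod_\m\#\Gr_n(A_\m)$. If $\m$ belongs to $(p,m)$, then $\Gr_n(A_\m)$ vanishes unless $n=mp^k$, in which case it is $A_\m[\omega_k]/A_\m[\omega_{k-1}]$, of order $p^{fc_k(M_\m)}$. So $c$ is the profile of the direct sum of the $M_\m$ over the ideals belonging to $(p,m)$.

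(2) We claim that $t^n-1$ is surjective on $A$. Let $y\in\Fix_d(X)$, where we may assume that $n\mid d$. By ergodicity $y=(t^n-1)x$ for some $x\in X$. Then $y':=(t^d-1)x$ lies in the finite group $\Fix_d(X)$, and $t^{dj}x=x+jy'$ for all $j$. So $x\in A$, proving the claim. It follows that each $\omega_k$ is surjective on $A_\m$, hence injective on $M_\m$, and lemma~\ref{lem:principal} applies.

(3) Continuous characters of $X$ have finite order, so they restrict to torsion elements of $M_\m$. These elements surject onto $M_\m/TM_\m$, since every character of a finite subgroup extends to $X$. By Nakayama's lemma, $M_\m$ is killed by a power of $p$. The determinant in the proof of lemma~\ref{lem:principal} is therefore a power of $p$ times a unit.
\end{proof}
\end{proposition}

\subsection{From modules to automorphisms}

In the other direction we take a direct sum of modules, one for each pair. A product construction of a similar kind, with finite cyclic factors, appears in \cite{ward}. Some further work makes the group connected.

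\begin{proposition}\label{prop:to_groups}
Let $(a_n)$ be a sequence of positive integers, and suppose that for every pair its $(p,m)$-profile is the profile of an admissible module. Then $(a_n)$ is realised by an automorphism of a compact connected abelian group. If all the profiles are principal, this automorphism can be taken to be ergodic. If they are all non-negative integer multiples of $(q_k)$, then $(a_n)$ is also realised by an ergodic automorphism of a profinite abelian group.
\begin{proof}
Choose a module $M_{p,m}$ with the given profile for each pair, taking it of the form $\Lambda/(g)$ in the second case and $\Lambda/(p^j)$ in the third. Make it an $R$-module by~\eqref{eq:embedding}, and put $N:=\bigoplus M_{p,m}$. By~\eqref{eq:tn},
\[
\#\bigl(N/(t^n-1)N\bigr)=\prod_p\ \prod_{m\mid n,\,p\nmid m}\ \prod_{k\leq\ord_p(n)}p^{\ord_p(b_{mp^k})}=a_n\,.
\]
In the second and third cases every $t^n-1$ is injective on $N$.

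In the first two cases we construct a surjection $N'\to N$, with $N'$ torsion-free, whose kernel $D$ satisfies $(t^n-1)D=D$ for all $n$. Such a surjection is bijective modulo each $t^n-1$.

In the first case, write $N=F/H$ with $F$ a free $R$-module. Let $D:=H^\Z$, with $t$ acting as the shift, so that each $t^n-1$ is surjective on $D$. The map $x\mapsto(t^ix)_{i\in\Z}$ embeds $H$ as a submodule of $D$ which is a direct summand as an abelian group. The pushout $N'$ of $F\leftarrow H\to D$ is an extension of $N$ by $D$. As an abelian group it is $F\oplus D/H$, which is torsion-free.

In the second case, let $\Sigma$ be the multiplicative set generated by the $t^n-1$, so that $N\subseteq\Sigma^{-1}N$. Choose a surjection from a free $\Sigma^{-1}R$-module onto $\Sigma^{-1}N$, and let $N'$ be the preimage of $N$. The kernel is a $\Sigma^{-1}R$-module, as required. The module $N'$ is torsion-free, and every $t^n-1$ is injective on it. In the third case we take $N':=N$, which is torsion.

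Finally we pass to a countable submodule. Choose a countable submodule $N_0\subseteq N'$ which surjects onto every $N'/(t^n-1)N'$. Given $N_i$, let $N_{i+1}$ be generated by $N_i$ together with, for each $n$, one preimage under $t^n-1$ of each element of $N_i\cap(t^n-1)N'$. The inclusion $\bigcup_iN_i\to N'$ is bijective modulo each $t^n-1$. The Pontryagin dual of the discrete group $\bigcup_iN_i$ is the required compact group.
\end{proof}
\end{proposition}

\section{The ergodic classification}\label{s:ergodic}

For abelian groups, the results of \S\ref{s:modules} reduce theorem~\ref{thm:ergodic} to the description of the principal sequences. We give this description first.

\subsection{Principal sequences}

Recall that a polynomial in $\cO[T]$ is \emph{distinguished} if it is monic and its other coefficients are divisible by $p$.

\begin{lemma}\label{lem:newton}
Let $P\neq T$ be an irreducible distinguished polynomial of degree $u$, and put $r:=v_0(P)\geq1$. For $k\geq1$ we have $v_k(P)=\min(u,rq_k)$ if $rq_k\neq u$, and $v_k(P)\geq u$ if $rq_k=u$.
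\begin{proof}
All roots $\alpha$ of $P$ satisfy $\ord_p(\alpha)=r/u$. If $\zeta$ is a primitive $p^k$th root of unity, then $\ord_p(\zeta-1)=1/q_k$ and $v_k(P)=q_k\sum_\alpha\ord_p(\zeta-1-\alpha)$. Now apply the ultrametric inequality.
\end{proof}
\end{lemma}

\begin{proposition}\label{prop:elementary}
The principal sequences are exactly the finite sums of elementary sequences.
\begin{proof}
\emph{Principal sequences are sums of elementary ones.} By Weierstrass preparation, it suffices to consider $g=p$, which gives $(q_k)$, and $g=P$ as in lemma~\ref{lem:newton}. If $r\leq u$, then $(v_k(P))$ satisfies condition~\eqref{it:shape} of definition~\ref{def:elementary} for the type $(u,r)$. If $r>u$, the sequence is $(r,u,u,\dots)$, which satisfies it for the type $(u,u)$.

Condition~\eqref{it:two} needs checking in two situations, both with $p=2$. In the first, $P=T-\alpha$ is linear. Then $v_0(P)>1$ if and only if $\alpha/2$ has residue $0$, and $v_1(P)>1$ if and only if $\alpha/2$ has residue $1$. At most one of these holds, and exactly one holds if the residue field is $\F_2$. In the second, $r=1$ and $u=q_l$ for some $l\geq2$. Only $v_l(P)$ can then exceed $u$. The terms $T^u$ and $P(0)$ of $P$ both have $v_l$-valuation $u$, and all other terms have greater valuation. So $v_l(P)>u$ if the residue field is $\F_2$.

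\smallskip

\emph{Elementary sequences are principal.} The sequence $(q_k)$ comes from $g=p$. Let $c$ have type $(u,r)$, and let $E$ be the set of $k$ with $c_k>u$. Every $k\in E$ satisfies $rq_k=u$, and $c_k=\min(u,rq_k)$ for every $k\notin E$. The $q_k$ are distinct except that $q_0=q_1$ when $p=2$, so there are three cases.

Suppose that $E=\{l\}$, and put $e:=c_l-u$. Let $\pi:=T$ if $l\geq1$ and $\pi:=p$ if $l=0$, and take
\begin{equation}\label{eq:bump}
g:=\psi_l^r+p^r\pi^e\,.
\end{equation}
Then $v_l(g)=u+e$. For $k\neq l$, equation~\eqref{eq:valuations} gives $v_k(\psi_l^r)=\min(u,rq_k)$ and $v_k(p^r\pi^e)>rq_k$. So $v_k(g)=c_k$.

Suppose that $E=\{0,1\}$. Then $p=2$ and $u=r$, and $r\geq2$ by condition~\eqref{it:two}. So $c$ is the sum of a sequence of type $(1,1)$ with $E=\{0\}$ and one of type $(r-1,r-1)$ with $E=\{1\}$. Both are principal by the previous case.

Suppose finally that $E$ is empty. For a unit $\epsilon\in\cO$, the element $g=T^u+\epsilon p^r$ satisfies $v_k(g)=\min(u,rq_k)$ for all $k$, except possibly at an index $l\geq1$ with $rq_l=u$. There is at most one such $l$, and equality fails there for just one residue class of $\epsilon$. So we are done unless $l$ exists and the residue field is $\F_2$. In that case $r\geq2$ by condition~\eqref{it:two}, and we take
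\[
g:=T^u+2T^{u-q_l}+2^r\,.
\]
We have $v_0(g)=r$. At $k=l$ all three terms have valuation $u$, and so does their sum, as $1+1+1\neq0$ in $\F_2$. At any other $k\geq1$ the middle term has valuation $((r-1)u+rq_k)/r$, which lies strictly between $u$ and $rq_k$. Hence $v_k(g)=\min(u,rq_k)$ for all $k$.
\end{proof}
\end{proposition}

\subsection{Proof of theorem~\ref{thm:ergodic}}\label{ss:main_proof}

Non-abelian groups are handled by the following result, which is proved in appendix~\ref{app:series}.

\begin{proposition}\label{prop:series}
Let $(a_n)$ be realised by an ergodic automorphism of a compact group $X$. Then there is a family of compact abelian groups $Y_\beta$ with ergodic automorphisms such that $a_n=\prod_\beta\#\Fix_n(Y_\beta)$ for every $n$, all but finitely many factors being $1$. If $X$ is profinite, then so are the $Y_\beta$.
\end{proposition}

\begin{proof}[Proof of theorem~\ref{thm:ergodic}]
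It is trivial that (2) implies (1). Propositions~\ref{prop:elementary} and~\ref{prop:to_groups} show that (3) implies (2).

Assume (1). By proposition~\ref{prop:series}, the $(p,m)$-profile of $(a_n)$ is the termwise sum of the profiles of the $Y_\beta$, and these are principal by proposition~\ref{prop:to_modules}. Each non-zero summand contributes at least $1$ to $c_0$, so there are only finitely many of them. Proposition~\ref{prop:elementary} now gives (3).
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:profinite}]
By propositions~\ref{prop:series}, \ref{prop:to_modules} and~\ref{prop:to_groups}, the sequence is realised in the required way if and only if every profile is a non-negative integer multiple of $(q_k)$. For $n$ prime to $p$ we have
\[
\ord_p(a_{np^k})=\sum_{m\mid n}\sum_{i\leq k}\ord_p(b_{mp^i})\,,
\]
and $q_0+\dots+q_k=p^k$. By M\"obius inversion, the first condition of the corollary says that every profile satisfies $c_k=c_0q_k$. The second says that $c_0$ is a non-negative integer.
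\end{proof}

\subsection{Worked examples}

\begin{example}
The shift on $(\Z/p)^\Z$ has $a_n=p^n$ and $b_n=p^{\varphi(n)}$. Its $(p,m)$-profile is $\varphi(m)/f$ times $(q_k)$. The automorphism dual to multiplication by $3$ on $\Z[1/3]$ has $a_n=3^n-1$. Its $(2,1)$-profile is $(1,2,1,1,\dots)$, which has type $(1,1)$ and has the one large term required by definition~\ref{def:elementary}\eqref{it:two}.
\end{example}

\begin{example}
Fix a pair $(p,m)$ and an integer $s\geq1$. Let $a_n=p^{s(1+\ord_p(n))}$ if $m\mid n$, and $a_n=1$ otherwise. For odd $p$, it is shown in \cite{jmw} that this sequence is realised by a group endomorphism if and only if $m\mid p^s-1$. Its only non-zero profile is the constant sequence $s/f$. Theorem~\ref{thm:ergodic} shows, for all $p$, that it is realised by an ergodic automorphism if and only if $m\mid p^s-1$ and $(p,m,s)\neq(2,1,1)$.
\end{example}

\begin{example}
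Suppose that an ergodic automorphism has $\ord_3(a_1)=1$ and $\ord_3(a_3)\geq4$. Its $(3,1)$-profile has $c_0=1$, so is a single elementary sequence, equal to $(q_k)$ or of type $(u,1)$. Since $c_1>2=q_1$, the type must be $(2,1)$. Therefore
\[
\ord_3(a_{3^{k+1}})=\ord_3(a_{3^k})+2\qquad\text{for all $k\geq1$.}
\]
In particular $a_n=3^{1+3\ord_3(n)}$ is not realised by any ergodic automorphism, although it is a divisibility sequence, counts the periodic points of a permutation, and has the eventual form prescribed by Iwasawa's formula.
\end{example}

\section{Abelian groups without ergodicity}\label{s:abelian}

We now turn to the profiles of general admissible modules.

\subsection{Reduction to cyclic modules}\label{ss:cyclic}

Theorem~\ref{thm:abelian} follows at once from propositions~\ref{prop:to_modules} and~\ref{prop:to_groups} and the next result. The operation $I\mapsto(g)+\psi I$ in its proof is known in liaison theory as a basic double link.

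\begin{proposition}\label{prop:cyclic}
For a sequence $(c_k)_{k\geq0}$ of rational numbers, the following are equivalent.
\begin{enumerate}
\item It is the profile of an admissible module.
\item For every $K$ there are elements $g_0,\dots,g_K$ satisfying~\eqref{eq:chain}.
\item It is the profile of an admissible cyclic module.
\end{enumerate}
\begin{proof}
Given $g_0,\dots,g_K$, define ideals by $I_{K+1}:=\Lambda$ and $I_k:=(g_k)+\psi_kI_{k+1}$. The second part of~\eqref{eq:chain} says that $g_k\in I_{k+1}$.

$(1)\Rightarrow(2)$. Write the module as $M=F/H_0$ with $F=\Lambda^d$ and $d\geq1$, and put $H_k:=\{x\in F:\omega_{k-1}x\in H_0\}$. Then
\[
F/H_k\cong\omega_{k-1}M\,,\qquad H_k\subseteq H_{k+1}\,,\qquad H_k\cap\psi_kF=\psi_kH_{k+1}\,.
\]
The image of $H_k$ in $F/\psi_kF$ has colength $c_k$, so it is free of rank $d$ over $\Lambda/(\psi_k)$. Lift a basis to $y_1,\dots,y_d\in H_k$ and put $g_k:=\det(y_1,\dots,y_d)$. Then $v_k(g_k)=c_k$, and $H_k=\sum_i\Lambda y_i+\psi_kH_{k+1}$.

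Let $J_k$ be the ideal generated by the determinants of all $d$-tuples in $H_k$. By multilinearity, $J_k\subseteq(g_k)+\psi_kJ_{k+1}$. Descending induction gives $J_k\subseteq I_k$ for $k\leq K+1$. Hence $g_k\in J_k\subseteq J_{k+1}\subseteq I_{k+1}$.

$(2)\Rightarrow(3)$. We claim that $(I_k:\psi_k)=I_{k+1}$. One inclusion is clear. For the other, suppose that $\psi_kx=ag_k+\psi_ky$ with $y\in I_{k+1}$. The prime $\psi_k$ does not divide $g_k$, so it divides $a$, and $x\in(g_k)+I_{k+1}=I_{k+1}$. It follows that $\omega_{k-1}(\Lambda/I_0)\cong\Lambda/I_k$, and so
\[
c_k(\Lambda/I_0)=\len\Lambda/(g_k,\psi_k)=c_k\qquad(k\leq K)\,.
\]
Also $\omega_K\in I_0$.

Let $\mathcal I_K$ be the set of ideals $I\ni\omega_K$ with $c_k(\Lambda/I)=c_k$ for $k\leq K$. We have shown that it is non-empty. It is finite, because its members have colength $c_0+\dots+c_K$. The maps $I\mapsto I+(\omega_{K-1})$ make these sets an inverse system, so there is a compatible family $(I^{(K)})$. Let $I$ be its intersection. For $x\in I^{(K)}$, the compact sets $(x+\omega_K\Lambda)\cap I^{(K')}$ with $K'\geq K$ are nested and non-empty. Hence $I+(\omega_K)=I^{(K)}$ for all $K$, and $\Lambda/I$ has profile $(c_k)$.

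The implication $(3)\Rightarrow(1)$ is trivial.
\end{proof}
\end{proposition}

\begin{remark}\label{rmk:finite}
The proof shows that~\eqref{eq:chain} has a solution for a given $K$ if and only if $\mathcal I_K$ is non-empty. This can be decided by listing the ideals of the finite ring $\Lambda/(p,T)^{c_0+\dots+c_K}$.
\end{remark}

\subsection{Profiles with long constant stretches}

For the rest of this section we take $m=1$, so that $\Lambda=\Z_p[\![T]\!]$. Our first lemma is a form of a standard stabilisation argument in Iwasawa theory; compare \cite{fukuda} and \cite[\S13.3]{washington}.

\begin{lemma}\label{lem:tail}
Let $M$ be admissible with $c_k(M)<q_k$ for some $k\geq1$, and put $N:=\omega_{k-1}M$. Then $c_{k+i}(M)=\len(p^iN/p^{i+1}N)$ for all $i\geq0$. In particular the profile is non-increasing from the index $k$ onwards.
\begin{proof}
The module $N/\psi_kN$ has length less than $q_k$, so
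\[
T^{q_k-1}N\subseteq\psi_kN\subseteq T^{q_k}N+pN\,.
\]
Nakayama's lemma gives $T^{q_k-1}N\subseteq pN$. For every $l\geq k$ we therefore have $T^{q_l}N\subseteq TpN$. As $\psi_l-T^{q_l}$ is $p$ times a unit, this gives $\psi_lN\subseteq pN\subseteq\psi_lN+TpN$. A second application of Nakayama's lemma shows that $\psi_lN=pN$. Hence $\omega_{k+i-1}M=p^iN$ for all $i$.
\end{proof}
\end{lemma}

The next lemma shows that the later terms of a profile can force a polynomial to factorise with prescribed degrees.

\begin{lemma}\label{lem:plateau}
Let $c_0,\dots,c_K$ be non-negative integers, and let $s_1,\dots,s_d$ be positive integers with sum less than $q_{K+1}$. Put $B:=\sum_{k\leq K}\lceil c_k/q_k\rceil$ and $L:=2B+1$, and extend the sequence by
\[
c_{K+j}:=\sum_{i:\,iL\geq j}s_i\qquad(j\geq1)\,.
\]
Then $(c_k)$ is the profile of an admissible module if and only if there are a finite $\Lambda$-module $C$ and distinguished polynomials $P_i$ of degree $s_i$ such that
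\begin{equation}\label{eq:plateau}
c_k=c_k(C)+\sum_{i=1}^dv_k(P_i)\qquad(0\leq k\leq K)\,.
\end{equation}
\begin{proof}
Suppose that~\eqref{eq:plateau} holds. For $k>K$ we have $v_k(P_i)=s_i$, since $s_i<q_k$. By lemma~\ref{lem:principal}, the module
\[
C/\omega_KC\ \oplus\ \bigoplus_i\Lambda/(P_i,\omega_{K+iL})
\]
has profile $(c_k)$.

Conversely, let $M$ have this profile. The profile is eventually zero, so $M$ is finite by Nakayama's lemma. By lemma~\ref{lem:tail}, the submodule $N:=\omega_KM$ is isomorphic as a group to $\bigoplus_i(\Z/p^{iL})^{s_i}$. A $\Lambda/(\psi_k)$-module of length $c_k$ is killed by $p^{\lceil c_k/q_k\rceil}$, so $p^BM\subseteq N\subseteq M$. The $j$th largest cyclic factor of a subgroup of a finite abelian $p$-group is no larger than that of the group. Applying this to both inclusions gives a decomposition of groups
\[
M=M_0\oplus M_1\oplus\dots\oplus M_d\,,
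\]
where $p^BM_0=0$, and for $i\geq1$ the group $M_i$ is a sum of $s_i$ cyclic groups with orders between $p^{iL}$ and $p^{iL+B}$.

For $i<j$, every homomorphism $M_i\to M_j$ has image in $p^{L-B}M_j=p^{B+1}M_j$. So on
\[
M/p^{B+1}M=M_0\oplus\bigoplus_{i\geq1}(\Z/p^{B+1})^{s_i}\,,
\]
the operator $T$ preserves the increasing filtration by partial sums. Lift it to an endomorphism of $\tilde M:=M_0\oplus\bigoplus_{i\geq1}\Z_p^{s_i}$ preserving the corresponding filtration. The lift is nilpotent modulo $p$, so it makes $\tilde M$ a $\Lambda$-module with finite submodule $C:=M_0$. Let $P_i$ be the characteristic polynomial of $T$ on the $i$th graded piece $\Z_p^{s_i}$. It is distinguished of degree $s_i$.

Let $k\leq K$. The module $\tilde M/(\omega_k,p^{B+1})\tilde M=M/\omega_kM$ is killed by $p^B$. By Nakayama's lemma, so is $\tilde M/\omega_k\tilde M$, which therefore equals $M/\omega_kM$. In particular $\omega_k$ has finite cokernel on the lattice $\tilde M/C$, so is injective on it. The snake lemma gives
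\[
\len(M/\omega_kM)=\len(C/\omega_kC)+\ord_p\det(\omega_k\mid\tilde M/C)\,.
\]
The determinant is, up to sign, the product of the resultants of $P_i$ and $\psi_l$ over all $i$ and all $l\leq k$. Its valuation is thus $\sum_{l\leq k}\sum_iv_l(P_i)$. Taking differences in $k$ gives~\eqref{eq:plateau}.
\end{proof}
\end{lemma}

\subsection{Proof of theorem~\ref{thm:hard}}\label{ss:hardness}

If $\theta$ is as in the theorem, then $\Fix_{p^J}$ is a finite abelian $p$-group. Its dual is a $\Lambda$-module, with $T=\theta-1$, whose profile is
\[
(e_0,\ e_1-e_0,\ \dots,\ e_J-e_{J-1},\ 0,\ 0,\ \dots)\,.
\]
Conversely, the dual of a module with this profile provides such a $\theta$. So it suffices to show that recognising the finitely supported profiles is NP-hard.

We reduce from the subset sum problem, which is NP-complete \cite{karp}: given positive integers $w_1,\dots,w_h$ and $w\leq\sum w_i$, decide whether $w$ is the sum of some of the $w_i$.

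\subsubsection{The construction}

Let $j\geq1$ be least with $q_j>1+\max w_i$, and put
\[
x_i:=q_j+1\,,\qquad y_i:=q_j+1+w_i\,,\qquad z:=h(q_j+1)+w\,.
\]
Then $q_j<x_i<y_i<q_{j+1}$ and $z<hq_{j+1}$. The instance has a solution if and only if there are $z_i\in\{x_i,y_i\}$ with $\sum z_i=z$.

Let $l>j$ be least with $q_l>z$. Let $s_1,\dots,s_{2h}$ be the numbers $q_{l+i}+x_i$ and $q_{l+i}+y_i$ for $1\leq i\leq h$, and let $s$ be their sum. The two numbers with index $i$ lie strictly between $q_{l+i}$ and $q_{l+i+1}$, and are not divisible by $q_l$. Let $K\geq l+h$ be least with $q_{K+1}>s$, and put
\[
c_k:=\begin{cases}3hq_k&\text{if $0\leq k\leq j$,}\\2hq_k+z&\text{if $j<k\leq l$,}\\(3h+1)q_k&\text{if $l<k\leq l+h$,}\\s&\text{if $l+h<k\leq K$.}\end{cases}
\]
Extend this sequence as in lemma~\ref{lem:plateau}. Since $c_k\leq(3h+1)q_k$ for $k\leq K$, we have $B\leq(3h+1)(K+1)$. So the number of non-zero terms and their binary lengths are polynomial in the size of the instance, and the sequence is computable in polynomial time. It remains to show that~\eqref{eq:plateau} can be solved if and only if the instance can.

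\subsubsection{From a subset to polynomials}

Suppose that $\sum z_i=z$, and let $z_i'$ be the other element of $\{x_i,y_i\}$. For integers $n_i\geq1$, consider the distinguished polynomials associated by Weierstrass preparation to
\[
(T^{z_i}+p)(\psi_{l+i}+pT^{n_i})\qquad\text{and}\qquad T^{q_{l+i}+z_i'}+p\,.
\]
They have the required degrees. Each of the $3h$ displayed factors, of Weierstrass degree $u$ say, has $v_k$ equal to $\min(u,q_k)$, except that $v_{l+i}(\psi_{l+i}+pT^{n_i})=q_{l+i}+n_i$; see~\eqref{eq:bump}. Hence~\eqref{eq:plateau} holds with $C=0$ for $k\leq l$ and for $k>l+h$. At $k=l+i$ the minima sum to at most $3hq_k<c_k$, so a suitable choice of $n_i\geq1$ gives equality there too.

\subsubsection{From polynomials to a subset}

Suppose that~\eqref{eq:plateau} holds for $C$ and $P_1,\dots,P_{2h}$. Each $P_\nu$ has degree greater than $q_l$, so $v_l(P_\nu)\geq q_l$. It follows that $c_l(C)\leq z<q_l$, and lemma~\ref{lem:tail} gives $c_k(C)<q_l$ for all $k\geq l$. Therefore
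\begin{equation}\label{eq:excess}
\sum_\nu v_{l+i}(P_\nu)>3hq_{l+i}\qquad(1\leq i\leq h)\,.
\end{equation}

Factor the $P_\nu$ into irreducibles, counted with multiplicity, and attach to each factor the integers $u$ and $r$ of lemma~\ref{lem:newton}. The case $k=0$ of~\eqref{eq:plateau} reads
\begin{equation}\label{eq:count}
c_0(C)+\sum r=3h\,.
\end{equation}
Say that a factor has \emph{mark} $i\in\{1,\dots,h\}$ if $u=rq_{l+i}$. A factor has at most one mark. Every mark occurs, since otherwise lemma~\ref{lem:newton} and~\eqref{eq:count} would contradict~\eqref{eq:excess}. Every $P_\nu$ has an unmarked factor, since its degree is not divisible by $q_l$. This accounts for at least $3h$ factors. By~\eqref{eq:count}, we conclude that $C=0$, that every factor has $r=1$, that each mark occurs exactly once, and that each $P_\nu$ has exactly one unmarked factor. No factor has degree $q_l$, so each contributes $\min(u,q_l)$ to $c_l$.

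Consider a polynomial $P_\nu$ of degree $q_{l+i}+\delta$ with $\delta\in\{x_i,y_i\}$, and let $S$ be the set of marks of its factors. Its unmarked factor has degree
\[
u=\delta+q_{l+i}-\sum_{i'\in S}q_{l+i'}\equiv\delta\pmod{q_l}\,.
\]
Thus $u<q_l$ if and only if $u=\delta$. By uniqueness of base $p$ expansions, this happens if and only if $S=\{i\}$, and so for at most one of the two polynomials with index $i$. Let $I$ be the set of $i$ for which it happens, and let $z_i$ be the corresponding value of $\delta$. Then
\[
2hq_l+z=c_l=(3h-\#I)q_l+\sum_{i\in I}z_i\,.
\]
As $z<q_l$, this forces $\#I=h$ and $\sum z_i=z$. This completes the proof of theorem~\ref{thm:hard}.\qed

\appendix

\section{Ergodic series for compact groups}\label{app:series}

Here we prove proposition~\ref{prop:series}. Decompositions of ergodic automorphisms into abelian pieces and shifts are well known in various forms \cite{miles-thomas,kitchens-schmidt,jaworski,willis}. To count periodic points we need a series all of whose \emph{terms} are ergodic, so we give a direct construction. The lifting of fixed points then follows the pattern of Lang's theorem for algebraic groups.

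\subsection{Ergodic subgroups}

Representations are continuous, finite-dimensional and unitary. Call a representation $\pi$ \emph{periodic} if $\pi\circ\theta^n\cong\pi$ for some $n\geq1$. We use the criterion of Halmos and Kaplansky: $\theta$ is ergodic if and only if every periodic irreducible representation is trivial \cite[Lemma~1.2]{schmidt}.

The constituents of a periodic representation are periodic. So if $\theta$ is ergodic on $X$, then $X$ acts trivially in every periodic representation. In particular, an open subgroup $U$ with $\theta^n(U)=U$ is all of $X$, as one sees from the permutation representation on $X/U$. We call a closed subgroup $Y$ \emph{ergodic} if $\theta(Y)=Y$ and $\theta$ is ergodic on $Y$.

\begin{lemma}\label{lem:central}
Let $\theta$ be ergodic on $X$, and let $Y$ be a closed normal subgroup with $\theta(Y)=Y$. Then every periodic irreducible representation $\pi$ of $Y$ is one-dimensional and invariant under conjugation by $X$.
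\begin{proof}
Let $V$ be the space of $\pi$, and suppose that $\pi(\theta^ny)=W\pi(y)W^{-1}$ for all $y\in Y$. The stabiliser in $X$ of the isomorphism class of $\pi$ is open, by orthogonality of characters. It is stable under $\theta^n$, so it equals $X$. Since $\pi(Y)$ spans $\End(V)$, there is then a unique representation $\rho$ of $X$ on $\End(V)$ with $\rho(x)\pi(y)=\pi(xyx^{-1})$. Conjugation by $W$ intertwines $\rho$ and $\rho\circ\theta^n$, so $\rho$ is trivial. Thus $\pi(xyx^{-1})=\pi(y)$ for all $x\in X$. In particular $\pi(Y)$ is abelian, so $\dim V=1$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:step}
Let $\theta$ be ergodic on $X\neq1$. Then $X$ has a proper normal ergodic subgroup $Y$ such that $X/Y$ is either abelian, or isomorphic to $S^\Z$ with the shift for some compact group $S$.
\begin{proof}
Suppose first that the closed commutator subgroup $Y$ is proper. By lemma~\ref{lem:central}, a periodic irreducible representation of $Y$ is an $X$-invariant character $\chi$ with $\chi\circ\theta^n=\chi$. Then $(x,x')\mapsto\chi([x,x'])$ is a continuous bicharacter of $X$. Its left kernel is the kernel of a continuous homomorphism to the discrete group of characters of $X$, so is open. It is stable under $\theta^n$, so it equals $X$. Hence $\chi=1$, and $Y$ is ergodic.

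Now suppose that $X$ is topologically perfect. It has a non-trivial Lie quotient, and hence a quotient $\eta\colon X\to S$ with $S$ either a finite non-abelian simple group or a connected simple Lie group with trivial centre. The kernels of the maps $\eta\circ\theta^i$ are distinct. Otherwise a power of $\theta$ would induce an automorphism of $S$, and since $S$ has finite outer automorphism group, every representation of $S$ would pull back to a periodic representation of $X$. The closed normal subgroups of a finite power of $S$ are its subproducts. By Goursat's lemma and compactness, the map $(\eta\circ\theta^i)_i\colon X\to S^\Z$ is therefore surjective. It carries $\theta$ to the shift. Let $Y$ be its kernel.

Again let $\chi$ be an $X$-invariant character of $Y$ with $\chi\circ\theta^n=\chi$; we must show that $\chi=1$. The group $G:=X/\ker\chi$ is a central extension of $S^\Z$ by $Z:=Y/\ker\chi$, and $\theta^n$ acts on it. Let $G_i$ be the closed commutator subgroup of the preimage in $G$ of the $i$th factor. It is normal in $G$ and maps onto that factor.

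Choose an irreducible representation $\rho$ of $G$ in which $Z$ acts by $\chi$, hence faithfully. The associated projective representation maps $S^\Z$ to a Lie group, so it kills all but finitely many factors. For those factors $\rho(G_i)=1$, and so $G_i\cap Z=1$. Applying powers of $\theta^n$, we see that $G_i\cap Z=1$ for every $i$. Thus the $G_i$ are copies of $S$. They are normal and intersect trivially, so they commute pairwise.

The closed subgroup $H$ generated by the $G_i$ satisfies $G=HZ$, and so $G=H$ because $G$ is topologically perfect. Hence $\rho(G)$ is a quotient of a finite power of $S$, and has trivial centre. It follows that $Z=1$, that is, $\chi=1$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:limit}
The intersection $Y$ of a descending chain of ergodic subgroups $X_\beta$ of $X$ is ergodic.
\begin{proof}
Let $\pi$ be an irreducible representation of $Y$ with $\pi\circ\theta^n\cong\pi$. Choose a representation $\rho$ of $X$ whose restriction to $Y$ contains $\pi$, say on the subspace $V$, and put $\sigma:=\rho\oplus(\rho\circ\theta^n)$. The compact Lie groups $\sigma(X_\beta)$ form a descending chain with intersection $\sigma(Y)$. Such a chain stabilises, so $\sigma(X_\beta)=\sigma(Y)$ for some $\beta$. The copies of $V$ in the two summands of $\sigma$ are stable under $Y$ and isomorphic as representations of $Y$, so the same is true for $X_\beta$. Thus $\pi$ extends to a periodic representation of $X_\beta$, and is trivial.
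\end{proof}
\end{lemma}

\subsection{Proof of proposition~\ref{prop:series}}

By lemmas~\ref{lem:step} and~\ref{lem:limit}, transfinite recursion gives a chain of ergodic subgroups $X=X_0\supset X_1\supset\dots\supset X_\gamma=1$, given by intersections at limit ordinals, in which $X_{\beta+1}$ is normal in $X_\beta$ and $Q_\beta:=X_\beta/X_{\beta+1}$ is abelian or a full shift. The automorphism induced on $Q_\beta$ is ergodic.

Fix $n$ and put $\tau:=\theta^n$. The map $x\mapsto x^{-1}\tau(x)$ is surjective on each $Q_\beta$: for an abelian group this follows from ergodicity, and for a shift one solves for the coordinates recursively. We claim that it is surjective on $X$. Given $y\in X$, consider the nested compact sets
\[
W_\beta:=\{x\in X:xy\tau(x)^{-1}\in X_\beta\}\,.
\]
If $x\in W_\beta$, choose $x'\in X_\beta$ with $x'^{-1}\tau(x')\equiv xy\tau(x)^{-1}$ modulo $X_{\beta+1}$. Then $x'x\in W_{\beta+1}$. Using compactness at limit ordinals, we find that $W_\gamma$ is non-empty. Any $x\in W_\gamma$ satisfies $y=x^{-1}\tau(x)$, which proves the claim. The same argument applies to every $X_\beta$.

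It follows that $\Fix_n(X_\beta)\to\Fix_n(Q_\beta)$ is surjective. Indeed, if $x\in X_\beta$ maps to a fixed point, then $x^{-1}\tau(x)=x'^{-1}\tau(x')$ for some $x'\in X_{\beta+1}$, and $xx'^{-1}$ is a fixed lift. The subgroups $\Fix_n(X_\beta)$ therefore filter the finite group $\Fix_n(X)$ with quotients $\Fix_n(Q_\beta)$, and
\[
a_n=\prod_\beta\#\Fix_n(Q_\beta)\,.
\]

If $Q_\beta$ is abelian, take $Y_\beta:=Q_\beta$. If $Q_\beta=S^\Z$, then $\Fix_n(Q_\beta)\cong S^n$, so $S$ is finite, and we take $Y_\beta:=(\Z/\#S)^\Z$ with the shift. These groups are all profinite when $X$ is.\qed

\end{document}
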